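# Slab theorems in $\mathbb E(-1,\tau)$ without finite topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known slab theorems say that a properly immersed minimal surface of finite topology, lying in a suitable region of bounded height in $\mathbb E(-1,\tau)$, has multigraph ends. We prove that every end of finite genus is a multigraph, with no assumption on the number of ends. We also prove this in two new settings. In the first, the surface has bounded height and its asymptotic boundary contains no vertical segment of length $\pi\sqrt{1+4\tau^2}$. In the second, it lies between an arbitrary locally bounded graph and its vertical translate by less than $\pi$. Finally, we prove an area bound for arbitrary topology. It implies that every properly immersed minimal surface in a slab of $\mathbb H^2\times\mathbb R$ of height less than $\pi$ has finitely many ends.

## 1. Introduction

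Let $\mathbb E=\mathbb E(-1,\tau)$, with submersion $\Pi:\mathbb E\to\mathbb H^2$ and vertical Killing field $\xi=\partial_t$. Put $\sigma=\sqrt{1+4\tau^2}$. In the half-space model the metric is
$$\frac{dx^2+dy^2}{y^2}+\Big(dt-2\tau\frac{dx}{y}\Big)^2 .$$
The height function of the cylinder model differs from $t$ by $\pm4\tau\arctan\frac{x}{y+1}$ [L, CI]. This difference is bounded, and it is continuous up to the ideal boundary except at $\infty$.

Throughout, $\iota:\Sigma\to\mathbb E$ is a **proper minimal immersion with compact, possibly empty, boundary**. We write $P=\Pi\circ\iota$ and $\nu=\langle N,\xi\rangle$, where $N$ is a local unit normal. The asymptotic boundary $\partial_\infty\Sigma$ is the set of accumulation points of $\iota(\Sigma)$ in $\partial_\infty\mathbb H^2\times\mathbb R$, in the cylinder model. Fix $o\in\mathbb H^2$, let $r$ be the distance to $o$, and let $D(q,s)\subset\mathbb H^2$ be the open disc of centre $q$ and radius $s$.

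An end has *finite genus* if it has a planar neighbourhood. We call it a *finite multigraph* if it has an annular neighbourhood on which $\nu\neq0$ and $P$ is a finite covering of some $\{r>R\}$.

### Previous results

* Collin, Hauswirth and Rosenberg [CHR] treated surfaces of finite topology in a horizontal slab of $\mathbb H^2\times\mathbb R$ of height less than $\pi$. The ends are multigraphs, embedded ends are graphs, and an embedded surface with one end is an entire graph.
* Lima [L] proved the same in a *generalized slab* $\mathcal R\subset\mathbb E$. This is a region between two disjoint entire graphs of bounded height whose tangent planes are bounded away from the vertical. It must carry a $C^1$ family of mutually isometric compact minimal annuli $\mathcal C(p)\ni p$, for $p\in\mathcal R$, each with one boundary curve above $\mathcal R$ and one below.
* Ferrer, Martín, Mazzeo and Rodríguez [FMMR, §3] showed, for $\tau=0$, that an embedded annular end asymptotic to a continuous graph over $\partial_\infty\mathbb H^2$ is a graph near infinity.
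* Castro-Infantes [CI, Theorem 1.3] obtained the best known width. His region lies between $G$ and its vertical translate by $\pi\sigma-\epsilon$. Here $G$ is an entire minimal graph, bounded away from the vertical, whose asymptotic boundary is a closed graphical curve.

All these results concern ends of bounded height that are assumed to be annular.

### New results

**Theorem 1.** *Let $\Sigma$ be connected, of arbitrary topology, and assume one of the following.*

* **(A)** *$\Sigma$ has bounded height, and $\partial_\infty\Sigma$ contains no vertical segment of length $\pi\sigma$.*
* **(B)** *$\iota(\Sigma)\subset\{u\le t\le u+w\}$, where $w<\pi$ is a constant and $u:\mathbb H^2\to\mathbb R$ is any locally bounded function.*
* **(C)** *$\Sigma$ lies in a generalized slab.*

*Then:*

1. *An end of $\Sigma$ is a finite multigraph if and only if it has finite genus. In particular, finite genus implies finite topology.*
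2. *If $\Sigma$ is embedded, each end of finite genus is a graph over the complement of a disc.*
3. *If $\Sigma$ is embedded, without boundary, of finite genus and with one end, it is an entire graph.*

Case (C) is Lima's theorem with finite topology weakened to finite genus. Case (A) contains the other three results above. It bounds only the connected components of each vertical fibre of $\partial_\infty\Sigma$, not the diameter of the fibre. In case (B), $u$ need not be bounded, minimal or continuous, and no annuli are assumed to exist. This case is new even for embedded planes in $\mathbb H^2\times\mathbb R$.

The second theorem allows infinite genus. Put $\ell_0=\pi$ and, for $\tau\ne0$,
$$\ell_\tau=\sup_{\lambda>1}\ \frac{2\sigma}{\lambda}\arctan\frac{\lambda\sqrt{\lambda^4-1}}{|\tau|(\lambda^2+2+|\tau|)} .$$
Then $1<\ell_\tau\le\pi\sigma$ (take $\lambda=\sigma$ for the lower bound), and $\ell_\tau\to\pi$ as $\tau\to0$.

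**Theorem 2.** *Let $\Sigma$ have bounded height and arbitrary topology; it need not be connected. If $\partial_\infty\Sigma$ contains no vertical segment of length $\ell_\tau$, then there is a constant $C$ such that*
$$\operatorname{Area}\big(P^{-1}(D(o,R))\big)\le Ce^R\qquad\text{for all }R>0,$$
*and $\Sigma$ has finitely many ends. Each end has infinite genus or is a finite multigraph.*

This applies to every $\Sigma$ in a slab of $\mathbb H^2\times\mathbb R$ of height less than $\pi$. Euclidean counterparts of the area bound are due to Collin, Kusner, Meeks and Rosenberg [CKMR] and to Colding and Minicozzi [CM].

### Sharpness and limits

The parabolic catenoid $\{y=\cos(t/\sigma),\ |t|<\pi\sigma/2\}$ is a properly embedded minimal plane whose end is not a multigraph [CHR, CI]. The vertical part of its asymptotic boundary is the union of two segments of length $\pi\sigma$ whose centres are $4\pi|\tau|$ apart. So the constant in (A) is optimal when $\tau=0$ or $12\tau^2>1$, and the constant in (B) is optimal when $\tau=0$.

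For $\tau\neq0$, the tilted examples in [CI, §3] show that $\pi$ cannot be replaced by $\pi\sigma$ in (B). Helicoids in $\mathbb H^2\times\mathbb R$ show that bounded height cannot be dropped from (A).

For $\tau=0$, the disconnected surface $\bigcup_{n\ge1}\{y=\frac1n\cos t,\ |t|<\frac\pi2\}$ is properly embedded, violates the area bound, and has infinitely many ends. So $\ell_0=\pi$ is optimal in Theorem 2. We do not claim that $\ell_\tau$, or the constant in (B), is optimal for $\tau\neq0$.

## 2. Preliminaries and the lifting property

Under each of (A), (B), (C), the map $P$ is proper, and $\iota(\Sigma)$ meets the vertical lines in sets of uniformly bounded diameter. Each hypothesis passes to closed subsurfaces with compact boundary.

Minimal surfaces in $\mathbb E$ are real analytic. The *vertical planes* $\Pi^{-1}(\gamma)$, for $\gamma$ a geodesic, are minimal. We use two more standard facts.

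**(F1)** Suppose two minimal discs meet at a point and have different germs there. Then their intersection consists locally of $2j$ arcs issuing from that point, along which the discs cross transversally. The discs are tangent at the point exactly when $j\geq2$. In particular, they still meet after small perturbations.

**(F2)** The function $\nu$ solves the Jacobi equation. Unless it vanishes identically, it changes sign near each zero, its zero set is locally a finite union of analytic arcs, and its critical zeros are isolated.

Since $\nabla_X\xi=\tau X\wedge\xi$, every smooth function $\phi$ on $\mathbb H^2$ satisfies
$$\Delta_\Sigma(\phi\circ P)=\Delta\phi-\operatorname{Hess}\phi(d\Pi N,d\Pi N)+2\tau\nu\langle\nabla^\Sigma(\phi\circ P),N\wedge\xi\rangle. \tag{1}$$

**Lemma 3.** *Let $P$ be proper, let $d$ be the signed distance to a geodesic of $\mathbb H^2$, and let $F=\sinh(d\circ P)$. Then $F$ has no negative interior local minimum. Moreover, $F$ is unbounded on each component of $\{F>0\}$ that misses $\partial\Sigma$.*

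*Proof.* The Hessian of $\sinh d$ is $\sinh d$ times the metric. So (1) gives
$$|\Delta_\Sigma F-(1+\nu^2)F|\le2|\tau||\nabla^\Sigma F|,$$
which proves the first claim.

Let $g=\log\cosh (r\circ P)$. It is proper and nonnegative, with $|\nabla^\Sigma g|\le1$ and $|\Delta_\Sigma g|\le C$ by (1). Suppose $F$ has finite supremum $S>0$ on a component as in the statement. For small $\epsilon>0$, the function $F-\epsilon g$ attains its maximum on that component at an interior point where $F\geq S/2$. There $|\nabla^\Sigma F|\le\epsilon$ and $\Delta_\Sigma F\le C\epsilon$. Hence $S/2\le(C+2|\tau|)\epsilon$, which is false for small $\epsilon$. ∎

**Definition.** $\Sigma$ has the *lifting property* if there are $\rho,R_0>0$ such that, whenever $r(q)\ge R_0$:

* $\overline D(q,4\rho)$ misses $P(\partial\Sigma)$;
* every component of $P^{-1}(D(q,4\rho))$ that has a point over $\overline D(q,2\rho)$ also has a point over $\overline D(q,\rho)$.

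Cutting a path into steps of size at most $\rho$ gives the following consequence.

**(Lift)** *Let $c$ be a path in $\{r\ge R_0\}$ from $q_0$ to $q_1$. Every point of $\Sigma$ over $\overline D(q_0,\rho)$ is joined to a point over $\overline D(q_1,\rho)$ by a path in $\Sigma$ that lies over the open $4\rho$-neighbourhood of $c$.*

**Proposition 4.** *Each of (A), (B), (C) implies the lifting property, whether or not $\Sigma$ is connected.*

## 3. Proof of Proposition 4

In this section $r(q)$ is large and $A$ is a component of $P^{-1}(D(q,4\rho))$. We assume $A$ contains a point $p$ over $\overline D(q,2\rho)$.

### 3.1. Cases (C) and (A)

We use a weak form of the Dragging Lemma of [CHR].

> Let $C_s$, $0\le s\le1$, be a $C^1$ family of compact immersed minimal annuli over $D(q,4\rho)$ whose boundaries miss $\iota(A)$. If $C_0$ meets $\iota(A)$, so does $C_1$.

Indeed, the set of $s$ for which $C_s$ meets $\iota(A)$ is closed by properness. It is open by (F1), because a common germ would give $\partial C_s\subset\iota(A)$ by analytic continuation.

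**Case (C).** Let $\rho$ be the common intrinsic diameter of the annuli. Choose a $C^1$ path $c(s)$ in $\mathcal R$ that starts at $\iota(p)$ and projects onto the geodesic segment $[P(p),q]$. Dragging the annuli $\mathcal C(c(s))$ gives a point of $A$ over $\overline D(q,\rho)$.

**Lemma 5.** *Suppose $\Sigma$ has bounded height, and $\partial_\infty\Sigma$ contains no vertical segment of length $\ell$ over $\zeta\in\partial_\infty\mathbb H^2$. Use a half-space model with $\zeta=0$. Then, over some neighbourhood $W_\zeta$ of $\zeta$ in $\overline{\mathbb H^2}$, the heights of $\Sigma$ lie in finitely many disjoint open intervals of length less than $\ell$.*

*Proof.* The set $K$ of limit heights over $\zeta$ is compact, and its components have length less than $\ell$. Each component lies in an open interval of length less than $\ell$ whose endpoints are not in $K$. Take a finite subcover and delete all its endpoints. This gives disjoint intervals covering $K$. The existence of $W_\zeta$ follows because the height is bounded. ∎

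**Case (A).** We use [CI, Proposition 4.1]: *in the half-space model, if $0<t_1-t_0<\pi\sigma$, there is a compact minimal annulus with one boundary curve in $\{t=t_0\}$ and the other in $\{t=t_1\}$.*

Apply Lemma 5 with $\ell=\pi\sigma$, and cover the ideal circle by finitely many open sets $W_\zeta$. For each of the finitely many intervals that occur, take such an annulus with boundary at the two endpoint heights. Let $\rho$ bound the diameters of the projections of these annuli.

For $r(q)$ large, $D(q,4\rho)$ lies in a single $W_\zeta$. In the corresponding model, the heights of $A$ lie in a single interval. The isometries $(x,y,t)\mapsto(cx+x_0,cy,t)$, $c>0$, preserve $t$ and act simply transitively on $\mathbb H^2$. Use one of them to place a point of the relevant annulus at $\iota(p)$. Then use them to move the projection of that point along $[P(p),q]$. Dragging gives a point of $A$ over $\overline D(q,\rho)$.

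### 3.2. Case (B)

Here we replace dragging by a flux estimate. Put $Z=P(A)$, which is closed in $D(q,4\rho)$, and suppose that $Z$ misses $\overline D(q,\rho)$. We show that this is impossible when $\rho$ is large in terms of $w$.

The surface $A$ contains no vertical segment. Otherwise, by analyticity and properness, it would contain a whole vertical line. By (F2), $Z$ is therefore the closure of its interior in $D(q,4\rho)$. Also, over a compact set, all but finitely many singular points of $P|_A$ are folds: at them $d\nu\neq0$, and $\xi$ is transverse to $\{\nu=0\}$.

**Step 1: a convex hole.** Let $U$ be the component of $D(q,4\rho)\setminus Z$ containing $q$. We claim that $U$ is convex.

If not, some geodesic triangle has two sides in $U$ and a third side not contained in $U$. Sweep out the triangle by segments with endpoints on the first two sides, starting at their common vertex. Some segment touches $Z$ for the first time. There $A$ touches a vertical plane from one side. By (F1), $A$ contains a piece of that plane, a contradiction.

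The convex curve $\partial U$ surrounds $D(q,\rho)$ and meets $\overline D(q,2\rho)$. So it contains an arc $\alpha\subset D(q,3\rho)$ of length $L=\rho/2$ whose endpoints are not corners. Let $\Theta$ be the total turning of $\alpha$, and let $a$ be the area between $\alpha$ and its chord. Doubling this region across the chord and using the inequality area $\le$ perimeter in $\mathbb H^2$ gives $a\le L$. By Gauss–Bonnet, $\Theta\le2\pi+L$. The outer parallel arc at distance $s$ from $\alpha$ therefore has length
$$L\cosh s+\Theta\sinh s\le(L+2\pi)e^s. \tag{2}$$

Since $w<\pi$, we can fix $0<s_1<s_0$, depending only on $w$, with
$$I:=\arcsin e^{-s_1}-\arcsin e^{-s_0}>w/2 .$$
Assume $\rho>s_0$. Let $\Omega\subset D(q,4\rho)$ be the compact collar swept out by the parallel arcs for $0\le s\le s_0$. On $\Omega$, let $s$ denote the distance to $U$.

**Step 2: the top and bottom sheets.** On $Z$, let $u^+$ and $u^-$ be the largest and smallest heights of $A$. For a function $v$ on a domain of $\mathbb H^2$, let $Gv$ be the vector field dual to $dv-2\tau\,dx/y$, and put
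$$M(v)=\frac{Gv}{\sqrt{1+|Gv|^2}} .$$
The minimal graph equation is $\operatorname{div}M(v)=0$.

The sets $\Omega$ and $Z\cap\Omega$, and the functions $u^\pm$ on $Z\cap\Omega$, are subanalytic. By subanalytic stratification (see [BM]), $\Omega$ splits into finitely many open cells, open analytic edges of finite length, and vertices, with these properties:

* Each cell is either disjoint from $Z$ or contained in $Z$.
* On a cell in $Z$, the functions $u^\pm$ parametrize analytic sheets of $A$. These sheets and their normals extend continuously to the edges.
* Along each edge, such a sheet ends either in regular points of $P$ or in fold points.

On the cells in $Z$ define
$$\psi=\tfrac12(u^+-u^-)\in[0,w/2],\qquad m=\tfrac12\big(M(u^+)-M(u^-)\big).$$
On the other cells put $\psi=0$ and $m=0$. On every cell, $|m|<1$ and $\operatorname{div}m=0$. We claim also that
$$\langle m,\nabla\psi\rangle\ge k(|m|),\qquad\text{where } k(\mu)=\frac{\mu^2}{\sqrt{1-\mu^2}}. \tag{3}$$

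To see this, put $W^\pm=(1-|M(u^\pm)|^2)^{-1/2}$, and let $N^\pm=(-Gu^\pm,1)/W^\pm$ be the upward unit normals. A classical identity (see [CK]) gives
$$4\langle m,\nabla\psi\rangle=\langle W^+N^+-W^-N^-,N^+-N^-\rangle=\tfrac12(W^++W^-)|N^+-N^-|^2 .$$
Now $|N^+-N^-|\ge2|m|$. Also $\frac12(W^++W^-)\ge(1-|m|^2)^{-1/2}$, because $z\mapsto(1-|z|^2)^{-1/2}$ is even and convex. This proves (3).

**Step 3: the edges.** Define $\varphi$ on $[0,s_0]$ by
$$\varphi(s_0)=0,\qquad \varphi'(s)=-k'(e^{-s})\ \text{ on }(s_1,s_0),\qquad \varphi'=0\ \text{ on }(0,s_1).$$
Put $\Phi=\varphi(0)$, which depends only on $w$, and set
$$\eta=\big(\psi+\varphi(s)-w/2\big)_+ .$$
Then $0\le\eta\le\Phi$. Moreover $\eta=0$ where $s=s_0$, and $\eta\ge\Phi-w/2$ on $\alpha$.

Consider an edge with unit normal $n$, pointing from side $0$ to side $1$. Subscripts denote one-sided limits. We claim that, on interior edges,
$$\eta_1\langle m_1,n\rangle-\eta_0\langle m_0,n\rangle\ge0. \tag{4}$$
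Put $a_i=\langle M(u^+)_i,n\rangle$ and $b_i=-\langle M(u^-)_i,n\rangle$. These numbers lie in $[-1,1]$, and $2\langle m_i,n\rangle=a_i+b_i$.

If the top sheet over side $1$ ends in a fold, it is the upper branch of that fold, so $a_1=1$. This must happen if side $1$ lies in $Z$ and either side $0$ does not or $u_1^+>u_0^+$, since then the sheet cannot continue across the edge. Symmetrically, a fold of the top sheet over side $0$ gives $a_0=-1$. The analogous statements hold for the bottom sheets and the $b_i$.

If only side $1$ lies in $Z$, we get $\langle m_1,n\rangle=1$, and (4) follows. The same reasoning gives $\langle m,n\rangle=1$ along $\alpha$, where $n$ points into $\Omega$. The case where only side $0$ lies in $Z$ is symmetric, and the case where neither does is trivial.

Suppose both sides lie in $Z$. Then $a_1\ge a_0$. This is clear if either top sheet ends in a fold. Otherwise both sheets continue across the edge and agree on it, and the sheet from side $1$ is the higher one on side $1$. It then has the same tangential derivative and at least as large a normal derivative, so again $a_1\ge a_0$. In the same way $b_1\ge b_0$.

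Reversing $n$ if necessary, assume $\eta_1\ge\eta_0$. If $\eta_1>\eta_0$, then $u_1^+>u_0^+$ or $u_1^-<u_0^-$. So $a_1=1$ or $b_1=1$, and hence $\langle m_1,n\rangle\ge0$. The left side of (4) equals
$$(\eta_1-\eta_0)\langle m_1,n\rangle+\eta_0\langle m_1-m_0,n\rangle,$$
and both terms are nonnegative. This proves (4).

**Step 4: the estimate.** Put $\mu=e^{-s}$. By (3) and the convexity of $k$, almost everywhere on $\{\eta>0,\ s_1<s<s_0\}$ we have
$$\langle m,\nabla\eta\rangle\ge k(|m|)-k'(\mu)|m|\ge k(\mu)-\mu k'(\mu).$$
The last expression is nonpositive, so it is also a lower bound almost everywhere on $\{\eta=0\}$. For $s<s_1$ we have $\langle m,\nabla\eta\rangle\ge0$. Since $\int_{s_1}^{s_0}e^sk(e^{-s})\,ds=I$, inequality (2) gives
$$\int_\Omega\langle m,\nabla\eta\rangle\ge-(L+2\pi)(\Phi-I).$$

Now apply the divergence theorem to $\eta m$ on each cell. This is justified by exhaustion: the field is bounded and continuous up to the edges, and its divergence is bounded below. By (4), the interior edges contribute a nonpositive amount. The two lateral sides of $\Omega$ have length $s_0$. Hence
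$$\int_\Omega\langle m,\nabla\eta\rangle\le-(\Phi-w/2)L+2s_0\Phi .$$

Together these give $(I-w/2)L\le2(s_0+\pi)\Phi$. Since $L=\rho/2$, this is false for large $\rho$. Proposition 4 is proved. ∎

## 4. Ends of finite genus are annular

**Proposition 6.** *Suppose $\Sigma$ is connected and planar, $P$ is proper, and the lifting property holds. Then $\Sigma$ has finitely many ends.*

*Proof.* Choose three radial rays $c_1,c_2,c_3$ in $\{r\ge R_0\}$ whose open $4\rho$-neighbourhoods $V_1,V_2,V_3$ are disjoint. Parametrize them by arc length.

*Claim. For each end $e$ and each $i$, some path in $P^{-1}(V_i)$ starts over $\overline D(c_i(0),\rho)$ and converges to $e$.*

Put $q_j=c_i(j\rho)$ and take points $p_n\to e$. Starting at $p_n$, apply (Lift) along the circle about $o$ through $P(p_n)$ until $c_i$ is reached. Then continue inwards along $c_i$ through the points $q_j$. This produces components $C_j^n$ of $P^{-1}(D(q_j,4\rho))$, for $0\le j\le J_n$ with $J_n\to\infty$, such that:

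* $C_j^n$ meets the compact set $P^{-1}(\overline D(q_j,\rho))$;
* consecutive components intersect;
* $C_j^n$ is joined to $p_n$ by a path over $\{r>r(q_j)-4\rho\}$.

By the first property, there are only finitely many possibilities for $C_j^n$ for each $j$. After passing to a diagonal subsequence, $C_j^n=C_j$ for all large $n$. Choose a path running through $C_0,C_1,\dots$ in turn.

Let $K\subset\Sigma$ be compact. For $j$ large, the third property puts $C_j$ in the same component of $\Sigma\setminus K$ as $p_n$, for all large $n$. So the path converges to $e$, which proves the claim.

Only finitely many components of $P^{-1}(V_i)$ meet $P^{-1}(\overline D(c_i(0),\rho))$. Suppose $\Sigma$ has infinitely many ends. By the pigeonhole principle, there are three ends $e_1,e_2,e_3$ and components $A_i$ of $P^{-1}(V_i)$ such that each $A_i$ contains paths converging to all three ends.

The end compactification of a planar surface with compact boundary embeds in the sphere, by Kerékjártó's classification. Each $A_i$ is open and connected, so $A_i\cup\{e_1,e_2,e_3\}$ contains an embedded tripod with tips $e_1,e_2,e_3$. The $A_i$ are disjoint. Hence the three tripods form an embedded $K_{3,3}$ in the sphere, which is impossible. ∎

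## 5. Annular ends, and the proof of Theorem 1

**Proposition 7.** *Let $E\cong\mathbb S^1\times[0,\infty)$ be a minimal end with $P$ proper and with the lifting property. Suppose $\iota(E)$ meets every vertical line in a set of diameter at most $w<\infty$. Then $\nu\ne0$ outside a compact set.*

Step 1 below adapts an argument of [CHR]. Steps 2 and 3 replace the tall-rectangle barriers of [CHR, L], which were used there under a height bound.

*Proof.* Choose a compact connected set $E_0\subset E$ containing $\partial E$ and $P^{-1}(\overline D(o,R_0+\rho))$. Choose $R_1>R_0+4\rho$ with $P(E_0)\subset D(o,R_1)$.

**Step 1: if $\Pi^{-1}(\gamma)$ is tangent to $E$, then $\gamma$ meets $\overline D(o,R_1)$.**

Suppose not, and let $p$ be the point of tangency. Take $d$ and $F$ as in Lemma 3, with $d(o)>R_1$. Then $F>0$ on $E_0$.

We first show that $\{F>0\}$ is connected. By Lemma 3, a component missing $E_0$ contains a point $p'$ with $d(P(p'))>4\rho$. The set $\{d>4\rho\}$ is connected and contains $\overline D(o,R_0)$. Join $P(p')$ to $o$ inside this set, and stop on first reaching $\{r=R_0\}$. Then (Lift) joins $p'$ to $E_0$ inside $\{F>0\}$, a contradiction.

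By (F1), $F$ has at least four sectors of alternating sign at $p$. Joining two consecutive positive sectors gives a Jordan curve $\Gamma\subset E\setminus\partial E$ through $p$, with $F>0$ on $\Gamma\setminus\{p\}$. There are negative sectors on both sides of $\Gamma$. One component of $E\setminus\Gamma$ is relatively compact, so $F$ has a negative interior minimum there. This contradicts Lemma 3.

**Step 2: limits of $E$.**

Let $p_n$ diverge in $E$. Apply isometries preserving $\xi$ that send $\iota(p_n)$ to $(0,1,0)$ and $o$ to $(0,e^{r(P(p_n))})$ in the half-space model. By Step 1, over any fixed compact set, the vertical tangent planes of the moved surfaces tend to $\ker dx$.

Suppose these pointed immersions converge smoothly to a complete connected minimal immersion $S$. We allow a blow-up, in which case $S$ lies in $\mathbb R^3$ and $x$ becomes a linear horizontal coordinate. We claim that
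$$\text{either $S$ is a vertical plane, or $\nu$ has no zero on $S$.} \tag{5}$$

Suppose $\nu\not\equiv0$ on $S$ and $\nu$ has a zero. By (F2), $\nu$ vanishes along an arc and changes sign near each point of it. So these points are limits of points with vertical tangent plane, and $TS=\ker dx$ along the arc. Thus $S$ is tangent to a single plane $\{x=\text{const}\}$ along an arc. By (F1), $S$ lies in that plane, a contradiction. This proves (5).

It follows that $E$ has bounded second fundamental form. Otherwise, the usual point selection in intrinsic unit balls gives a complete nonflat blow-up limit in $\mathbb R^3$. By (5), its Gauss image lies in a hemisphere. This contradicts Osserman's theorem [O] that a complete nonflat minimal surface in $\mathbb R^3$ has dense Gauss image.

**Step 3: conclusion.**

Suppose $\nu(p_n)=0$ along a divergent sequence. By Step 2, a subsequence of the moved surfaces converges to the plane $V=\{x=0\}$. So they contain graphs $x=g_n(y,t)$ over domains exhausting $V$, with
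$$g_n\to0\ \text{ in }C^\infty_{\rm loc},\qquad \partial_tg_n(1,0)=0.$$
The statements that follow hold on any fixed compact set, for bounded $b$ and large $n$.

For $b>w$, the diameter bound gives $g_n(y,t+b)\ne g_n(y,t)$. Fix $a>w$ and put
$$c_n=g_n(1,a)-g_n(1,0),\qquad v_n^b(y,t)=\frac{g_n(y,t+b)-g_n(y,t)}{c_n}.$$
By connectedness, $v_n^b>0$ for all $b>w$.

Each $v_n^b$ is a multiple of the difference of two solutions of the minimal surface equation. So it solves a linear elliptic equation whose coefficients converge smoothly to those of the linearization at $g=0$. With $s=\log y$, the area integrand of a graph $x=g$ is
$$\big((1-2\tau e^{-s}g_t)^2+e^{-2s}(g_s^2+g_t^2)\big)^{1/2}.$$
The linearization is therefore $v_{ss}-2v_s+v_{tt}=0$. Equivalently, $H=v/y$ solves $\Delta H=H$ in the Euclidean plane with coordinates $z=(s,t)$.

Since $v_n^a(1,0)=1$, Harnack's inequality bounds $v_n^a$ locally. For $|b|\le a$ we have $v_n^{-2a}<v_n^b<v_n^{2a}$, and $v_n^{\pm2a}$ is a sum of two translates of $\pm v_n^a$. By elliptic estimates, the $v_n^b$ with $|b|\le a$ are uniformly bounded in every $C^j_{\rm loc}$. The identity
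$$a\,\frac{\partial_tg_n}{c_n}=v_n^a-\int_0^a\partial_tv_n^b\,db$$
now shows that a subsequence of $\partial_tg_n/(c_ny)$ converges smoothly to a function $J(z)$ with $J(0)=0$.

Let $T_bJ(s,t)=\int_0^bJ(s,t+t')\,dt'$. For $b>w$, the function $T_bJ=\lim v_n^b/y$ is a nonnegative solution of $\Delta H=H$ on $\mathbb R^2$, and $T_aJ(0)=1$.

Every nonnegative solution of this equation has the form $\int_{\mathbb S^1}e^{\omega\cdot z}d\mu(\omega)$ for a unique finite nonnegative measure $\mu$ [CL]. Let $\mu_b$ represent $T_bJ$; note that $\mu_a\neq0$. Put $\kappa_b(\omega)=\int_0^be^{\omega_2t}dt>0$. From $T_aT_bJ=T_bT_aJ$ and uniqueness, we get $\kappa_a\mu_b=\kappa_b\mu_a$. Hence
$$T_bJ(z)=\int_{\mathbb S^1} e^{\omega\cdot z}\,\frac{\kappa_b(\omega)}{\kappa_a(\omega)}\,d\mu_a(\omega)\qquad(b>w).$$
Differentiating in $b$ gives $J(s,t+b)>0$ for all $(s,t)$. This contradicts $J(0)=0$. ∎

**Proof of Theorem 1.**

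(1) A finite multigraph is annular, so it has finite genus. Conversely, an end of finite genus has a connected planar representative with compact boundary. By Propositions 4 and 6, this representative has finitely many ends. So the given end has an annular representative $E$.

By Propositions 4 and 7, for large $R$ the map $P:E\cap P^{-1}\{r>R\}\to\{r>R\}$ is a proper local diffeomorphism, hence a finite covering. It is connected because $E$ has one end.

If $\Sigma$ has finite genus, all its ends are annular and hence isolated. The space of ends is compact, so it is finite.

(2) If $E$ is embedded, the highest point of each fibre defines a continuous section of this connected covering. So the covering has one sheet.

(3) By (2), $P$ is injective over the complement of a disc. So the largest vertical distance $b$ between points of $\Sigma$ on a common fibre is attained. Suppose $b>0$. Then $\Sigma$ meets its vertical translate by $b$, but no higher translate. By (F1) and analytic continuation, $\Sigma$ equals that translate, which contradicts the properness of $P$.

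Thus $P$ is injective, and so its Jacobian $\nu$ cannot change sign locally. By (F2), $\nu$ has no zeros. Hence $P$ is a proper injective local diffeomorphism, and $\Sigma$ is an entire graph. ∎

## 6. Area growth, and the proof of Theorem 2

We apply the first variation formula to vector fields modelled on the parabolic catenoids. As in the Euclidean argument of [CM], we cut off along the level sets of a function that involves the height.

**Proposition 8.** *In the half-space model, let $\Sigma'$ be a minimal surface without boundary, properly immersed in $\{|x|<3,\ 0<y<3\}\times\mathbb R$. Suppose $|t|\le\sigma b$ on $\Sigma'$, where $2\sigma b<\ell_\tau$. Then*
$$\operatorname{Area}\big(\Sigma'\cap\{|x|\le1,\ \delta\le y\le1\}\big)\le C/\delta\qquad(0<\delta<1).$$

*Proof.* By the definition of $\ell_\tau$, there are $\lambda>1$ and $\beta_0>|\tau|$ with $\lambda b<\pi/2$ and
$$|\tau|(\lambda^2+2+\beta_0)\tan(\lambda b)<\lambda\sqrt{\lambda^4-1}. \tag{6}$$
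Below, $c$ and $C$ are positive constants independent of $\delta$. We write $\operatorname{div}_\Sigma X$ for the trace of $\nabla X$ on $T\Sigma'$. By minimality, its integral vanishes when $X$ has compact support on $\Sigma'$.

**Step 1: a pointwise identity.** Put $h=t/\sigma$. The frame
$$e_1=\frac y\sigma\partial_x,\qquad e_2=y\partial_y,\qquad e_3=\partial_h+2\tau e_1$$
is orthonormal, with $[e_2,e_1]=e_1$, $[e_2,e_3]=2\tau e_1$ and $[e_1,e_3]=0$. Write $N=\sum N_ie_i$. Extending $N$ with constant coefficients, we have $\langle\nabla_Ne_i,N\rangle=\langle[N,e_i],N\rangle$. This gives
$$\operatorname{div}_\Sigma e_1=-N_1N_2,\quad \operatorname{div}_\Sigma e_2=-1+N_1^2+2\tau N_1N_3,\quad \operatorname{div}_\Sigma e_3=-2\tau N_1N_2 .$$

Define
$$f=\cos\lambda h,\qquad v=y/f,\qquad Q=(\lambda^2+1)N_1^2+(\lambda^2-1)N_2^2 .$$
On $\Sigma'$ we have $y\le v\le Cy$. Since $f^2\nabla v=y(fe_2-f'e_3)$, direct computation gives
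$$\operatorname{div}_\Sigma(f^2\nabla v)=yfQ+2\tau yN_1(fN_3+f'N_2) \tag{7}$$
and
$$f^4|\nabla^\Sigma v|^2=y^2\big[(f^2+f'^2)N_1^2+(fN_3+f'N_2)^2\big]\ge2y^2f\,|N_1|\,|fN_3+f'N_2| .$$
Therefore
$$\operatorname{div}_\Sigma(f^2\nabla v)\ge yf\big(Q-|\tau|\,|\nabla^\Sigma v|^2/v^2\big). \tag{8}$$

The form $Q$ vanishes only at $N=\pm e_3$, and there $|\nabla^\Sigma v|=v$. By compactness in $(h,N)$,
$$Q+|\nabla^\Sigma v|^2/v^2\ge c. \tag{9}$$

**Step 2: a polynomial bound.** Let $\mathrm I(\beta)$ be the statement
$$\int_{\Sigma'\cap\{|x|\le x_1,\ y\le2\}}y^{1+\beta}<\infty\qquad\text{for every }x_1<2 .$$
We prove $\mathrm I(\beta_0)$.

Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Fix a smooth function $\phi(x)\in[0,1]$ that is $0$ for $|x|\le x_1$ and $1$ for $|x|\ge2$. Put
$$\tilde v=v-\epsilon\phi(x),\qquad \chi(s)=s_+^{\beta_0}\,\theta(s/\delta).$$
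The gradient and Hessian of $\phi(x)$ in $\mathbb E$ are $O(y)$, and $\chi'(\tilde v)\ge\beta_0\chi(\tilde v)/v$. By (8) and (9), for a small fixed $\epsilon>0$,
$$\operatorname{div}_\Sigma\big(\chi(\tilde v)f^2\nabla\tilde v\big)\ge\chi(\tilde v)\Big[yf\Big(Q+(\beta_0-|\tau|)\frac{|\nabla^\Sigma v|^2}{v^2}\Big)-C\epsilon y\Big]\ge c\,y\,\chi(\tilde v).$$

Let $y_0=\epsilon\cos\lambda b$, and multiply this field by $1-\theta(2y/y_0)$. The product has compact support on $\Sigma'$: it vanishes for small $y$, and $\tilde v\le0$ where $|x|\ge2$ and $y\le y_0$. The derivative of the extra factor contributes a bounded term over the fixed compact set $\{|x|\le2,\ y_0/2\le y\le y_0\}$. Hence
$$\int_{\{y\le y_0/2\}}y\,\chi(\tilde v)\le C.$$
Letting $\delta\to0$ proves $\mathrm I(\beta_0)$.

**Step 3: a corrected field.** Now let $\chi$ be any smooth positive function on $(0,\infty)$ with $0\le s\chi'(s)\le\beta_0\chi(s)$. Define
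$$X=\chi(v)f^2\nabla v+Ke_1,\qquad K(y,h)=2\tau y\int_0^h\chi\big(y/f(s)\big)f(s)\,ds .$$
We have
$$\operatorname{div}_\Sigma(Ke_1)=-N_1N_2(K+yK_y)-2\tau yf\chi(v)N_1N_3 .$$
The last term cancels the $N_1N_3$ term coming from (7). Thus
$$\operatorname{div}_\Sigma X=\chi yfQ+\chi'f^2|\nabla^\Sigma v|^2+N_1N_2\big(2\tau y\chi f'-K-yK_y\big).$$

For $|s|\le|h|$ we have $\chi(y/f(s))\le\chi(v)$. Hence
$$|2\tau y\chi f'-K-yK_y|\le2|\tau|\,y\,\chi(v)\,\frac{\lambda^2+2+\beta_0}{\lambda}\,|\sin\lambda h| .$$
Also $Q\ge2\sqrt{\lambda^4-1}\,|N_1N_2|$. By (6), the mixed term is at most a fixed fraction, less than one, of $\chi yfQ$ in absolute value. Using $\chi\ge v\chi'/\beta_0$ and (9), we obtain
$$\operatorname{div}_\Sigma X\ge c\,y^2\chi'(v),\qquad |X|\le Cy\,\chi(v). \tag{10}$$

**Step 4: lowering the exponent.** Assume $\mathrm I(\beta)$ for some $0<\beta\le\beta_0$. Put $\gamma=\min(1,\beta)$, and use (10) with
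$$\chi(v)=v^\beta(v+\delta)^{-\gamma}.$$

Let $\eta(x,y)\ge0$ be smooth on $\mathbb R^2$, with compact support in $(-2,2)^2$. Its gradient in $\mathbb E$ is $O(y)$. Apply the first variation formula to $\theta(y/\delta')\,\eta X$ and let $\delta'\to0$. The term containing $\theta'$ tends to zero, because $\theta(y/\delta')$ has uniformly bounded gradient and $|X|\le C\delta^{-\gamma}y^{1+\beta}$ is integrable. Moreover,
$$|\nabla\eta||X|\le Cy^{2+\beta-\gamma}\le Cy^{1+\beta}$$
uniformly in $\delta$. So
$$\int_{\Sigma'}\eta\,y^2\chi'(v)\le C. \tag{11}$$

If $\beta>1$, then $\chi'\ge(\beta-1)\chi/v$, and letting $\delta\to0$ in (11) gives $\mathrm I(\beta-1)$. Starting from $\beta_0$, we therefore reach some $\beta\in(0,1]$ after finitely many steps.

For that $\beta$ we have $\chi=(v/(v+\delta))^\beta$, so $\chi'(v)\ge c/\delta$ where $\delta\le y\le2\delta$. Then (11) gives
$$\operatorname{Area}\big(\Sigma'\cap\{|x|\le1,\ \delta\le y\le\min(2\delta,1)\}\big)\le C/\delta .$$
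Summing over dyadic scales finishes the proof. ∎

**Proof of Theorem 2.** At each ideal point, apply Lemma 5 with $\ell=\ell_\tau$. Near that point, $\Sigma$ splits into finitely many pieces. After a dilation and a vertical translation, each piece satisfies the hypotheses of Proposition 8. In any fixed half-space model, $r\le R$ implies $y\ge ce^{-R}$. A finite cover of the ideal circle, together with the properness of $P$, now gives the area bound $Ce^R$.

Since $\ell_\tau\le\pi\sigma$, hypothesis (A) holds, so $\Sigma$ has the lifting property. Let $E_1,\dots,E_n$ be disjoint representatives of $n$ distinct ends. Choose $R'\ge R_0$ so that every $P(\partial E_i)$ lies in $D(o,R'-4\rho-1)$.

Each $E_i$ has a point over the connected set $\{r\ge R'\}$. By (Lift), it has a point over $\overline D(q,\rho)$ for every $q$ in that set. By the monotonicity formula and the homogeneity of $\mathbb E$, each $E_i$ then has area at least $a_0=a_0(\tau)>0$ over $D(q,\rho+1)$.

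For large $R$, the circle $\{r=R\}$ contains the centres of at least $ce^R$ disjoint discs of radius $\rho+1$, where $c=c(\rho)>0$. Thus
$$n\,a_0\,c\,e^R\le Ce^{R+\rho+1},$$
which bounds $n$. The last assertion of the theorem follows from Theorem 1, applied to each component. ∎
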